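\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Twisted vertex algebras and grouplike points]{Twisted vertex algebras,
grouplike points and the boson-fermion correspondence of type D-A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anguelova's bicharacter theorem attaches a twisted vertex algebra of order $N$
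to a commutative and cocommutative Hopf superalgebra with a symmetric
bicharacter. We give a short proof of this theorem. The axioms are tested on
coalgebra maps into the Hopf algebra, which behave like grouplike elements and
carry no signs. Analytic continuation, symmetry and the operator product
expansions (OPEs) are then read off from one product formula. From the same
formula we deduce that the boson-fermion correspondence of type D-A is an
isomorphism of twisted vertex algebras. This deduction uses no decomposition
into Heisenberg modules, no character identity, and not the correspondence of
type A.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The classical boson-fermion correspondence, of type A, identifies a pair of
charged fermions with a lattice boson, and is an isomorphism of super vertex
algebras (\cite{Fr}, \cite{Kac}). A single neutral fermion can be bosonized as
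well, provided that its field is used at the two points $z$ and $-z$. The OPEs
then have poles at $z=\pm w$. To accommodate such poles Anguelova introduced
twisted vertex algebras in \cite{Ang}. Two theorems are central to that paper.
The main bicharacter theorem produces a twisted vertex algebra from a Hopf
superalgebra and a bicharacter. Its principal application is that the
bosonization of the neutral fermion, called the correspondence of type D-A, is
an isomorphism of twisted vertex algebras.

The bicharacter construction is due to Borcherds \cite{Bor}, who modelled it on
twisted group rings and established it through a theory of singular commutative
rings in functor categories. For poles at $z=w$ it was later treated by direct
calculation (\cite{AB}, and \cite{AngS} in the super case); a related approach
is Li's smash product \cite{Li}. The proof in \cite{Ang} is also a direct
calculation. It passes through separate two- and three-variable continuation
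lemmas and a long residue computation with signed iterated coproducts. Another
route to twisted vertex algebras, through $N$-point locality and a version of
Dong's lemma, is developed in \cite{ACJ}.

For the correspondence of type D-A, both \cite{Ang} and the later proof in
\cite{AngD} construct a Heisenberg field and decompose the fermionic Fock space
under it. Rehren and Tedesco \cite{RT} observed that renumbering the modes turns
one neutral fermion into two charged ones. This reduces the identification of the
Fock spaces to the correspondence of type A.

Our purpose is to prove both theorems from one short calculation. For grouplike
elements, the product of two vertex operators is given by the familiar formula
for lattice vertex operators (\cite{FLM}). A Hopf superalgebra may have no
grouplike element other than $1$, but it always has enough grouplike
\emph{points}, that is, coalgebra maps into it. So the lattice calculation is
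already the general case, for fermions as well as for bosons.

Testing identities on points is a standard device. It rests on the fact that the
tensor product is the categorical product of cocommutative coalgebras
(\cite{Sw}), and its use for removing signs is the ``even rules'' principle of
\cite{DM}. Our contribution is to apply it to the bicharacter construction, and
to draw the correspondence of type D-A from the result.

\subsection{Overview of the paper}

Section \ref{sec:notation} fixes the notation. In Section \ref{sec:tva} we recall
twisted vertex algebras and state the correspondence of type D-A (Theorem
\ref{thm:DA}), whose proof is postponed.

Section \ref{sec:bich} proves the main bicharacter theorem (Theorem
\ref{thm:main}). The whole verification consists of the three identities of
Proposition \ref{prop:formulas}. They hold for every covariant bicharacter. The
``shift restriction'' assumed in \cite{Ang} is needed only for the bound on the
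shifts in the OPEs. Reading the third identity backwards gives a criterion for a
set of fields to generate (Proposition \ref{prop:gen}).

Section \ref{sec:examples} proves Theorem \ref{thm:DA}. As in the usual treatment
of type A (e.g.\ \cite{FBZ}), we check the Clifford relations on the bosonic side
and obtain an injective map of Fock spaces. The generation criterion then shows at
once that this map is onto and that it identifies the two spaces of fields.

A few conventions of \cite{Ang} cannot be kept literally. We explain the changes
in Remarks \ref{rem:shifts}, \ref{rem:iso} and \ref{rem:boson}. The
correspondences of types B and C, and the order $N$ version of type D-A, are not
treated here.

\section{Notation and background}\label{sec:notation}

We work with super vector spaces over $\C$. The parity of $a$ is $\tilde a$, and
the flip is $\tau(a\ten b)=(-1)^{\tilde a\tilde b}b\ten a$. Subspaces,
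commutativity and cocommutativity are meant in the super sense. A Hopf
superalgebra has coproduct $\Delta a=\sum a'\ten a''$, counit $\eta$ and antipode
$S$. We write $D^{(n)}=D^n/n!$. A \emph{field} on $W$ is a linear map
$W\to W((z))$. Fix $N\ge1$ and a primitive $N$th root of unity $\eps$.

\begin{defn}\textbf{(The Hopf algebra $H$)}
$H$ is the even Hopf algebra generated by a primitive element $D$ and a grouplike
element $T$, with $DT=\eps TD$ and $T^N=1$. It is spanned by the elements
$T^jD^{(n)}$. It acts on functions and fields in the variable $z$ by
$D_z=\partial_z$ and $T_zf(z)=f(\eps z)$.
\end{defn}

\begin{notation}\textbf{(Function spaces and expansions)}
Put
\[
\mathbf F=\C[z^{\pm1},w,(z^N-w^N)^{-1}],\qquad
W_{z,w}=W[[z,w]][z^{-1},w^{-1},(z^N-w^N)^{-1}].
\]
Expansion in the region $|z|\gg|w|$ is an injective map
$i_{z,w}\colon W_{z,w}\to W((z))((w))$. The substitution $z=\eps^jw+t$, expanded
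in $t$, maps $W_{z,w}$ to $W((w))((t))$ and $\mathbf F$ to $\C[w^{\pm1}]((t))$.
The residue $\Res_{z=\eps^jw}$ is the coefficient of $t^{-1}$ after this
substitution.
\end{notation}

\section{Twisted vertex algebras: definition, overview, examples}\label{sec:tva}

\subsection{Twisted vertex algebras: definition and overview}

\begin{defn}\label{def:tva}\textbf{(Twisted vertex algebra of order $N$, \cite{Ang})}
The data are a super vector space $V$, which is an $H$-module and is graded as a
$\C[D]$-module; a subspace $W\subset V$ with a projection $\pi\colon V\to W$; a
vacuum vector $1\in W$; and a linear map $a\mapsto Y(a,z)$ from $V$ to the fields
on $W$. For $a,b\in V$, $c\in W$ and $h\in H$ one requires:
\begin{itemize}
\item vacuum: $Y(1,z)=\Id_W$;
\item modified creation: $Y(a,z)1\in W[[z]]$ has constant term $\pi(a)$;
\item transfer of action: $Y(ha,z)=h_zY(a,z)$;
\item analytic continuation: $Y(a,z)Y(b,w)c=i_{z,w}X_{z,w}(a\ten b\ten c)$ for some
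$X_{z,w}(a\ten b\ten c)\in W_{z,w}$;
\item symmetry: $X_{z,w}(a\ten b\ten c)=X_{w,z}(\tau(a\ten b)\ten c)$;
\item OPE completeness: for $0\le j<N$ and $k\in\Z$ there are finitely many
homogeneous $v_s\in V$ and integers $l_s$, independent of $c$, with
\[
\Res_{z=\eps^jw}(z-\eps^jw)^kX_{z,w}(a\ten b\ten c)=\sum_s w^{l_s}Y(v_s,w)c .
\]
\end{itemize}
\end{defn}

\begin{remark}\label{rem:shifts}\textbf{(Shifts)}
The integers $l_s$ are called shifts. In \cite{Ang} the last axiom also demands
$|l_s|\le(N-1)(k+1)$. For $N\ge2$ and $k\le-2$ no integer satisfies this, so we
read the bound as $(N-1)|k+1|$. We call the algebra \emph{shift-bounded} if the
bound holds. Theorem \ref{thm:main} proves this property under the hypothesis made
in \cite{Ang}. We list it separately because it fails for the fermion of type D-A
(Remark \ref{rem:fail}).
\end{remark}

\begin{defn}\label{def:iso}\textbf{(Isomorphism)}
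An isomorphism from $(V,W,\pi,Y)$ to $(\widehat V,\widehat W,\hat\pi,\widehat Y)$
is a pair of even linear bijections $\Phi\colon V\to\widehat V$ and
$\sigma\colon W\to\widehat W$ which preserve the vacuum and have the following
property. For every $v\in V$ there are a finite decomposition
$\Phi(v)=\sum_s\hat v_s$ and integers $l_s$ with
\[
\sigma\,Y(v,z)\,\sigma^{-1}=\sum_s z^{l_s}\,\widehat Y(\hat v_s,z),
\]
and the same holds for the pair $(\Phi^{-1},\sigma^{-1})$.
\end{defn}

\begin{remark}\label{rem:iso}
In \cite{Ang} one letter denotes both maps. They have to be distinguished: formula
\eqref{eq:DA} below forces $\sigma(\phi)=e^{-\alpha}$, but
$\Phi(\phi)=e^{-\alpha}+e^{\alpha}$.
\end{remark}

\subsection{Examples: the boson-fermion correspondence of type D-A}

Let $N=2$. The fermionic space of states is the Grassmann algebra $F_D$ on
$\theta_0,\theta_1,\dots$. It carries the neutral fermion field
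\begin{equation}\label{eq:phi}
\phi(z)=\sum_{n\ge0}\Big(z^n\theta_n+z^{-n-1}\frac{\partial}{\partial\theta_n}\Big),
\qquad \no{\phi(z)\phi(w)}=\phi(z)\phi(w)-i_{z,w}\frac1{z-w}.
\end{equation}
The bosonic space of states is $B_D=\C[e^{\pm\alpha},x_1,x_2,\dots]$. For $n\ge 1$
put $h_{-n}=nx_n$ and $h_n=\partial/\partial x_n$, and let $h_0$ act by $m$ on
$e^{m\alpha}\C[x_1,x_2,\dots]$. For $m\in\Z$ put
\begin{equation}\label{eq:Gamma}
\Gamma_m(z)=e^{m\alpha}\exp\Big(m\sum_{n\ge1}\frac{h_{-n}}{n}z^{2n}\Big)
\exp\Big(-m\sum_{n\ge1}\frac{h_{n}}{n}z^{-2n}\Big)z^{2mh_0}.
\end{equation}
The bicharacter values $1/(z-w)$ and $z^2-w^2$ give twisted vertex algebras
$TVA(F_D)$ and $TVA(B_D)$ with these spaces of states and these fields. They are
described in Sections \ref{sec:fermion} and \ref{sec:boson}.

\begin{thm}\label{thm:DA}\textbf{(Correspondence of type D-A, \cite{Ang})}
There is an isomorphism $(\Phi,\sigma)$ from $TVA(F_D)$ to $TVA(B_D)$ such that
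\begin{align}
\sigma\,\phi(z)\,\sigma^{-1}&=\Gamma_{-1}(z)+z\,\Gamma_1(z),\label{eq:DA}\\
\sigma\,\tfrac12\no{\phi(z)\phi(-z)}\,\sigma^{-1}&=\sum_{n\in\Z}h_nz^{-2n-1}.
\label{eq:Heis}
\end{align}
In particular $\frac12\no{\phi(z)\phi(-z)}$ is a Heisenberg field. Under it $F_D$
is a direct sum of irreducible highest weight modules, one for each integer
highest weight.
\end{thm}

\section{Bicharacter construction}\label{sec:bich}

\subsection{Bicharacters and free Leibnitz modules}

We list the properties of the underlying Hopf algebra that the proof uses.

\begin{defn}\textbf{(Admissible triple)}
Let $V$ be a commutative and cocommutative Hopf superalgebra. Suppose that $V$ is
an $H$-module, graded as a $\C[D]$-module, on which $T$ acts as a Hopf
automorphism and $D$ as an even derivation and coderivation. Let $W$ be a Hopf
subalgebra and $\pi\colon V\to W$ a Hopf algebra map with $\pi|_W=\Id_W$. We call
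$(V,W,\pi)$ \emph{admissible} if $\ker\pi$ is the ideal generated by $(T-1)V$.
Its \emph{exponential map} is
\[
\E_z=\pi\circ e^{zD}\colon V\to W[[z]].
\]
\end{defn}

\begin{example}\label{ex:free}\textbf{(Free Leibnitz modules)}
Let $M$ be a commutative and cocommutative Hopf superalgebra. The free Leibnitz
module $V=H(M)$ is the universal commutative $H$-module algebra receiving an
algebra map from $M$. It is a Hopf superalgebra with
$\Delta(hm)=\sum h'm'\ten h''m''$ (\cite[Lemma 2.10]{Bor}), graded by the number
of $D$'s. Let $W=H_D(M)$ be the same construction for $H_D=\C[D]$. Since $H$ is
the direct sum of the coalgebras $T^jH_D$, we have $V=\bigotimes_{j=0}^{N-1}T^jW$.
Define $\pi_T(\prod_jT^ja_j)=\prod_ja_j$ for $a_j\in W$.

This is a Hopf algebra map, because it is one on each factor. Also
$\pi_TT=\pi_T$, and $a\equiv\pi_T(a)$ modulo the ideal generated by $(T-1)V$. So
$(V,W,\pi_T)$ is admissible. The map $\E_z$ is multiplicative and sends $T^ja$ to
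$e^{\eps^jzD}a$ for $a\in W$. It is therefore the exponential map of \cite{Ang}.
\end{example}

\begin{defn}\textbf{(Bicharacter)}
A bicharacter on $V$ is an even linear map $r=r_{z,w}\colon V\ten V\to\mathbf F$
with $r(1\ten a)=r(a\ten1)=\eta(a)$ and
\begin{align*}
r(ab\ten c)&=\sum(-1)^{\tilde b\tilde{c'}}r(a\ten c')\,r(b\ten c''),\\
r(a\ten bc)&=\sum(-1)^{\tilde{a''}\tilde b}r(a'\ten b)\,r(a''\ten c).
\end{align*}
It is \emph{covariant} if $r(ha\ten gb)=h_zg_w\,r(a\ten b)$ for $h,g\in H$, and
\emph{symmetric} if $r_{z,w}=r_{w,z}\circ\tau$. Define Laurent polynomials
$f^{j,l}_{a,b}(w)$, which vanish for $l\gg0$, by
\[
r_{\eps^jw+t,\,w}(a\ten b)=\sum_{l\in\Z}f^{j,l}_{a,b}(w)\,t^{-l-1}.
\]
We call $r$ \emph{shift-restricted} if for all $a,b\in V$ each $f^{j,l}_{a,b}$ is
a scalar multiple of a single power $w^s$, with $|s|\le(N-1)|l+1|$. (This is the
condition of \cite{Ang}, with the bound read as in Remark \ref{rem:shifts}.)
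\end{defn}

For the rest of this section $(V,W,\pi)$ is admissible and $r$ is a covariant
bicharacter on $V$.

\begin{lem}\label{lem:exp}\textbf{(Properties of the exponential map)}
The map $\E_z$ preserves products and coproducts. For $a,b\in V$,
\begin{align}
\E_w(T^je^{tD}a)&=\E_{\eps^jw+t}(a),\label{eq:E1}\\
r_{z,0}(a\ten\pi b)&=r_{z,0}(a\ten b),\label{eq:E2}\\
r_{z,0}(a\ten\E_wb)&=i_{z,w}\,r_{z,w}(a\ten b).\label{eq:E3}
\end{align}
\end{lem}

\begin{proof}
Both $e^{zD}$ and $\pi$ preserve products and coproducts. Equation \eqref{eq:E1}
follows from $e^{wD}T=Te^{\eps wD}$ and $\pi T=\pi$. By covariance, $r_{z,0}$
vanishes on $V\ten(T-1)V$. By multiplicativity it then vanishes on $V\ten\ker\pi$,
which gives \eqref{eq:E2}. So the left side of \eqref{eq:E3} is
$r_{z,0}(a\ten e^{wD}b)$. By covariance this is the Taylor series of
$r_{z,w}(a\ten b)$ at $w=0$.
\end{proof}

\subsection{Grouplike points}

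Let $C$ be any cocommutative super coalgebra. For even linear maps
$u\colon C\to U$ and $u_1\colon C\to U_1$ put
\[
u\boxtimes u_1=(u\ten u_1)\circ\Delta_C\colon C\to U\ten U_1 .
\]
An even vector $x\in U$ is identified with the constant map $x\,\eta_C$. The
operation $\boxtimes$ is associative with unit $1$. Since $C$ is cocommutative,
\begin{equation}\label{eq:flip}
\tau\circ(u\boxtimes u_1)=u_1\boxtimes u,\qquad\text{with no sign.}
\end{equation}
If $f$ is an even linear map on a tensor product, we write $f(u_1,\dots,u_n)$ for
$f\circ(u_1\boxtimes\dots\boxtimes u_n)$. In particular this defines the product
$uu_1$ of two maps into an algebra. By \eqref{eq:flip}, a multilinear identity
whose signs come from $\tau$ holds for such maps with the signs deleted. For
instance, even maps from $C$ to a commutative superalgebra commute.

\begin{defn}\textbf{(Point)}
A point of a subcoalgebra $G\subset V$ is a coalgebra map $a\colon C\to G$. In
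the notation above, it is an even map with
\[
\Delta(a)=a\boxtimes a,\qquad\eta(a)=1 .
\]
We also allow power series solutions of these two equations, such as
$a\colon C\to G[[t]]$. All maps are then applied coefficientwise. Points occurring
in one formula have the same source $C$.
\end{defn}

\begin{lem}\label{lem:points}\textbf{(Calculus of points)}
\begin{enumerate}
\item Products of points are points, and so are their images under $T$, $e^{tD}$
and $\E_z$.
\item For points $a,b,c$ we have $r(1,a)=r(a,1)=1$ and
\[
r(ab,c)=r(a,c)\,r(b,c),\quad r(a,bc)=r(a,b)\,r(a,c),\quad r(Sa,b)\,r(a,b)=1 .
\]
\item Consider an expression formed by even multilinear maps from points
$a_1,\dots,a_n$ of $G_1,\dots,G_n$, with repetitions allowed. There is a unique
even linear map $f$ on $G_1\ten\dots\ten G_n$ such that the expression equals
$f(a_1,\dots,a_n)$ for all choices of $C$ and of the points.
\end{enumerate}
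\end{lem}

\begin{proof}
(1) We have $\Delta(ab)=(a\boxtimes a)(b\boxtimes b)=ab\boxtimes ab$ and
$\eta(ab)=1$. The three maps are coalgebra maps.

(2) Insert $\Delta(c)=c\boxtimes c$, respectively $\Delta(a)=a\boxtimes a$, in the
bicharacter laws and delete the signs. For the last identity use $(Sa)a=1$.

(3) To obtain $f$, produce the repetitions with iterated coproducts and order the
factors with $\tau$. For uniqueness take $C=G_1\ten\dots\ten G_n$. Let $a_s$ be the
projection onto $G_s$, given by applying $\eta$ to the other factors. Then
$a_1\boxtimes\dots\boxtimes a_n=\Id_C$, so $f=f(a_1,\dots,a_n)$.
\end{proof}

By (3), linear maps may be defined on points, and identities between them may be
checked on points.

\subsection{Vertex operators, analytic continuations and OPEs from a bicharacter}

\begin{defn}\textbf{(Vertex operators, \cite{Ang})}
For $a\in V$ and $c\in W$ put
\begin{equation}\label{eq:Ydef}
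Y(a,z)c=\sum(-1)^{\tilde{a''}\tilde{c'}}\E_z(a')\,c'\;r_{z,0}(a''\ten c'')\in W((z)).
\end{equation}
\end{defn}

In \cite{Ang} the right side is written in terms of an arbitrary $\pi$-preimage of
$c$. By \eqref{eq:E2} the result is the same. From now on we compute with points
$a,b$ of $V$ and $c$ of $W$. For these, \eqref{eq:Ydef} reads
\begin{equation}\label{eq:Y}
Y(a,z)c=r_{z,0}(a,c)\;\E_z(a)\,c .
\end{equation}
Define the linear map $X_{z,w}\colon V\ten V\ten W\to W_{z,w}$ by
\begin{equation}\label{eq:X}
X_{z,w}(a,b,c)=r_{z,w}(a,b)\;r_{z,0}(a,c)\;r_{w,0}(b,c)\;\E_z(a)\,\E_w(b)\,c .
\end{equation}

\begin{prop}\label{prop:formulas}\textbf{(The three identities)}
Fix $j$ and let $a_t=T^je^{tD}a$. Then
\begin{align}
Y(a,z)Y(b,w)c&=i_{z,w}X_{z,w}(a,b,c),\label{eq:prod}\\
Y(a_t,w)c&=Y(a,\eps^jw+t)c,\label{eq:transfer}\\
X_{\eps^jw+t,\,w}(a,b,c)&=r_{\eps^jw+t,\,w}(a,b)\;Y(a_tb,w)c.\label{eq:ope}
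\end{align}
\end{prop}

\begin{proof}
Since $\E_w(b)c$ is a point of $W$, we may apply \eqref{eq:Y} twice:
\[
Y(a,z)Y(b,w)c=r_{w,0}(b,c)\;r_{z,0}\big(a,\E_w(b)c\big)\;\E_z(a)\,\E_w(b)\,c .
\]
By Lemma \ref{lem:points}(2) and \eqref{eq:E3}, the middle factor is
$i_{z,w}r_{z,w}(a,b)\,r_{z,0}(a,c)$. This proves \eqref{eq:prod}.

Now let $z=\eps^jw+t$. Then $\E_w(a_t)=\E_z(a)$ by \eqref{eq:E1}, and
$r_{w,0}(a_t,c)=r_{z,0}(a,c)$ by covariance. Formula \eqref{eq:Y} for the point
$a_t$ gives \eqref{eq:transfer}. For the point $a_tb$ it gives
\[
Y(a_tb,w)c=r_{z,0}(a,c)\;r_{w,0}(b,c)\;\E_z(a)\,\E_w(b)\,c .
\]
Multiplying by $r_{z,w}(a,b)$ we obtain \eqref{eq:ope}.
\end{proof}

The main bicharacter theorem of \cite{Ang} is the case of the following statement
in which $(V,W,\pi)=(H(M),H_D(M),\pi_T)$ and $r$ is symmetric and shift-restricted.

\begin{thm}\label{thm:main}\textbf{(Main bicharacter theorem)}
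Let $(V,W,\pi)$ be admissible and let $r$ be a covariant bicharacter on $V$. Then
$(V,W,\pi,Y)$ satisfies all the axioms of Definition \ref{def:tva} except possibly
symmetry. If $r$ is symmetric, it is a twisted vertex algebra of order $N$. If
moreover $r$ is shift-restricted, it is shift-bounded.
\end{thm}

\begin{proof}
By Lemma \ref{lem:points}(3), identities proved for points hold for the
corresponding linear maps. Formula \eqref{eq:Y} gives $Y(1,z)c=c$ and
$Y(a,z)1=\E_z(a)$, which are the vacuum and creation axioms. The coefficient of
$t^n$ in \eqref{eq:transfer} is the transfer of action for $h=T^jD^{(n)}$.
Analytic continuation is \eqref{eq:prod}. If $r$ is symmetric, then \eqref{eq:X} is
unchanged when $(a,z)$ and $(b,w)$ are interchanged. By \eqref{eq:flip} this is the
symmetry axiom.

Next take the coefficient of $t^{-k-1}$ in \eqref{eq:ope}. For elements $a,b\in V$
and $c\in W$ it says
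\begin{multline}\label{eq:res}
\Res_{z=\eps^jw}(z-\eps^jw)^kX_{z,w}(a\ten b\ten c)\\
=\sum\sum_{l\ge k}(-1)^{\tilde{a''}\tilde{b'}}f^{j,l}_{a'',b''}(w)\;
Y\big((T^jD^{(l-k)}a')\,b',w\big)c .
\end{multline}
The sum is finite and the $f^{j,l}$ are Laurent polynomials. Splitting the
arguments of $Y$ into homogeneous components gives OPE completeness.

Finally let $r$ be shift-restricted. We show that all shifts in \eqref{eq:res} are
zero. Fix $j$ and $l$, and omit them from the notation. Covariance gives
\[
\partial_wf_{a,b}=\eps^jf_{Da,b}+f_{a,Db}.
\]
Suppose $f_{a,b}$ is a nonzero multiple of $w^s$. Both $f_{Da,b}$ and
$f_{a+Da,b}=f_{a,b}+f_{Da,b}$ are monomials, so $f_{Da,b}\in\C w^s$. Likewise
$f_{a,Db}\in\C w^s$. Hence $\partial_wf_{a,b}\in\C w^s$, and so $s=0$.
\end{proof}

\subsection{Generating fields}

Let $\F$ be the $\C[z^{\pm1}]$-span of the fields $Y(a,z)$, $a\in V$. For
$u,v\in\F$ and $c\in W$, the series $u(z)v(w)c$ is the expansion of a unique
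$X\in W_{z,w}$. For $k\in\Z$ put
\[
(u_{(k)}v)(w)\,c=\Res_{z=w}(z-w)^kX .
\]
By the \emph{field operations} we mean these products, the action of $H$, and
linear combinations over $\C[z^{\pm1}]$.

\begin{prop}\label{prop:gen}\textbf{(Generation)}
The space $\F$ is closed under the field operations. Suppose that a subcoalgebra
$G\ni1$ generates $V$ as an $H$-module algebra. Then the fields $Y(g,z)$, $g\in G$,
generate $\F$ under the field operations.
\end{prop}

\begin{proof}
By \eqref{eq:res}, $Y(a)_{(k)}Y(b)$ lies in $\F$ and vanishes for $k\gg0$. For
Laurent polynomials $p,q$ we have
$(pu)_{(k)}(qv)=q\sum_{n\ge0}(\partial^{(n)}p)\,u_{(k+n)}v$. Together with the
transfer of action this proves closure.

Let $U$ be the space of those $a\in V$ for which $Y(a,z)$ is generated by the
given fields. It contains the subcoalgebra $HG$, and $V=\bigcup_n(HG)^n$. So it
suffices to show that if $U$ contains subcoalgebras $G_1$ and $G_2$, then it
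contains the subcoalgebra $G_1G_2$. For points $a$ of $G_1$ and $b$ of $G_2$,
\eqref{eq:ope} with $j=0$ and Lemma \ref{lem:points}(2) give
\[
Y\big((e^{tD}a)\,b,w\big)c=r_{w+t,w}(Sa,b)\;X_{w+t,w}(a,b,c).
\]
Take the constant term in $t$. For elements $a\in G_1$ and $b\in G_2$ it expresses
$Y(ab)$ as a finite sum of terms
$\pm f^{0,l}_{Sa',b'}\cdot Y(a'')_{(-l-2)}Y(b'')$, with $a''\in G_1$ and
$b''\in G_2$. Hence $ab\in U$.
\end{proof}

\section{Examples based on a bicharacter: the correspondence of type D-A}
\label{sec:examples}

In this section $N=2$. To define the two examples we use the following fact
(\cite[Lemma 2.15]{Bor}, applied in the category of super vector spaces). A
bicharacter on $M$ extends uniquely to a covariant bicharacter on the free
Leibnitz module $H(M)$, and likewise for $H_D$ in place of $H$.

\subsection{The neutral free fermion of type D-A}\label{sec:fermion}

Let $M$ be the Grassmann algebra on one odd primitive element $\phi$. Then
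$V_F=H(M)$ is the Grassmann algebra on the elements $D^{(n)}\phi$ and
$D^{(n)}T\phi$, and $H_D(M)=F_D$ with $\theta_n=D^{(n)}\phi$. The covariant
bicharacter with $r(\phi\ten\phi)=1/(z-w)$ is symmetric on $M$, and hence on
$V_F$. Theorem \ref{thm:main} gives a twisted vertex algebra $TVA(F_D)$.

As $\phi$ is primitive, \eqref{eq:Ydef} for $a=\phi$ has two terms. The first is
multiplication by $\E_z\phi=\sum_n z^n\theta_n$. The second is the odd derivation
sending $\theta_n$ to $r_{z,0}(\phi\ten\theta_n)=z^{-n-1}$. So $Y(\phi,z)$ is the
field \eqref{eq:phi}.

\begin{remark}\label{rem:fail}
We have $X_{z,w}(\phi\ten\phi\ten1)=(z-w)^{-1}+\E_z\phi\,\E_w\phi$. Its residue
for $j=1$, $k=-1$ contains the term $-1/(2w)$, whereas no $Y(v,w)1$ has a pole. So
$TVA(F_D)$ is not shift-bounded, and this example needs Theorem \ref{thm:main}
without the shift restriction.
\end{remark}

\subsection{The free boson of type D-A}\label{sec:boson}

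Let $M=\C[e^{\pm\alpha}]$ with $e^\alpha$ grouplike, and let $V_B$ be $H(M)$ modulo
the relation $Te^\alpha=e^\alpha$. Thus
\[
V_B=H_D(M)=\C[e^{\pm\alpha},y_1,y_2,\dots],\qquad
e^{zD}e^\alpha=e^\alpha\exp\Big(\sum_{n\ge1}y_nz^n\Big),
\]
where $y_n$ is primitive of degree $n$ and $Ty_n=(-1)^ny_n$. Embed $B_D$ by
$x_n=y_{2n}$, and let $\pi$ set $y_1,y_3,\dots$ to zero. The triple
$(V_B,B_D,\pi)$ is admissible, and
\begin{equation}\label{eq:EB}
\E_z(e^{m\alpha})=e^{m\alpha}\exp\Big(m\sum_{p\ge1}x_pz^{2p}\Big),\qquad
\E_z(y_n)=\partial_z^{(n)}\sum_{p\ge1}x_pz^{2p}.
\end{equation}

Let $r$ be the $H_D$-covariant bicharacter with
$r(e^{m\alpha}\ten e^{n\alpha})=(z^2-w^2)^{mn}$. The subspaces
$V_m=e^{m\alpha}\C[y_1,y_2,\dots]$ are $H$-stable subcoalgebras, and
$V_mV_n\subset V_{m+n}$. For $a\in V_m$ and $b\in V_n$,
\[
r_{z,w}(a\ten b)=r_{-z,w}(Ta\ten b)=r_{z,-w}(a\ten Tb)=(-1)^{mn}r_{w,z}(b\ten a),
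\]
because all four expressions define $H_D$-covariant bicharacters which agree on
$M$. So $r$ is covariant, and Theorem \ref{thm:main} gives all the axioms but
symmetry. Formula \eqref{eq:X}, for points $a$ of $V_m$ and $b$ of $V_n$, gives
$X_{z,w}(a,b,c)=(-1)^{mn}X_{w,z}(b,a,c)$. This is the symmetry axiom once $V_m$ is
assigned the parity of $m$. We obtain a twisted vertex algebra $TVA(B_D)$.

\begin{remark}\label{rem:boson}
The Hopf algebra $V_B$ is even; the parity of $m$ enters only the twisted vertex
algebra structure. It is needed because $z^2-w^2$ is antisymmetric. Also, $\pi$
cannot be the identity, as it is taken to be in \cite{Ang}. Indeed $Y(y_1,z)$ is
odd in $z$, so the creation axiom forces $\pi(y_1)=0$.
\end{remark}

The map $\chi=r_{z,0}(e^{m\alpha}\ten\,\cdot\,)$ is an algebra homomorphism on
$B_D$. By \eqref{eq:E3} it sends $\E_w(e^\alpha)$ to $i_{z,w}(z^2-w^2)^m$. So
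$\chi(e^\alpha)=z^{2m}$ and $\chi(x_n)=-mz^{-2n}/n$. By \eqref{eq:Ydef},
$Y(e^{m\alpha},z)$ is the substitution $e^\alpha\mapsto z^{2m}e^\alpha$,
$x_n\mapsto x_n-mz^{-2n}/n$, followed by multiplication by $\E_z(e^{m\alpha})$.
This is the field $\Gamma_m(z)$ of \eqref{eq:Gamma}.

\subsection{The isomorphism}

Write $\F_F$ and $\F_B$ for the spaces $\F$ of the two examples. We first note
that they are free over $\C[z^{\pm1}]$.

\begin{lem}\label{lem:free}
For $V=V_F$ and for $V=V_B$, the map $V[z^{\pm1}]\to\F$ given by
$z^lv\mapsto z^lY(v,z)$ is bijective.
\end{lem}

\begin{proof}
Since $Y(v,z)1=\E_zv$, it suffices to show that $\E_z$, extended linearly over
$\C[z^{\pm1}]$, is injective. Any given element involves only finitely many
generators.

Let an element of $V_F[z^{\pm1}]$ involve only $D^{(n)}\phi$ and $D^{(n)}T\phi$
with $n<K$. Apply $\E_z$ and set $\theta_p=0$ for $p\ge2K$. These $2K$ generators
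go to the linear forms $\partial_z^{(n)}\sum_{p<2K}(\pm z)^p\theta_p$. The forms
are independent at $z=1$, because a nonzero polynomial of degree less than $2K$
cannot vanish to order $K$ at both $1$ and $-1$. So over $\C(z)$ the substitution
is an invertible linear change of variables, and is injective.

For $V_B$, by \eqref{eq:EB} the summands $V_m$ can be treated separately, and the
invertible factor $\E_z(e^{m\alpha})$ can be cancelled. We are left with a
polynomial in $y_1,\dots,y_K$. Apply $\E_z$ and set $x_p=0$ for $p>K$. This is a
linear change of variables with matrix $(\partial_z^{(n)}z^{2p})_{1\le n,p\le K}$.
Its determinant is a nonzero multiple of the Wronskian of
$z,z^3,\dots,z^{2K-1}$, so it is again invertible over $\C(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DA}]
\emph{Step 1: the Clifford relations.} By \eqref{eq:prod} and \eqref{eq:X},
\begin{equation}\label{eq:GG}
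\Gamma_m(z)\Gamma_n(w)=i_{z,w}(z^2-w^2)^{mn}\,P_{m,n}(z,w),
\end{equation}
where for a point $c$ of $B_D$
\[
P_{m,n}(z,w)c=r_{z,0}(e^{m\alpha},c)\,r_{w,0}(e^{n\alpha},c)\,
\E_z(e^{m\alpha})\,\E_w(e^{n\alpha})\,c .
\]
Thus $P_{m,n}(z,w)=P_{n,m}(w,z)$ takes values in $B_D[[z^2,w^2]][z^{-2},w^{-2}]$,
and $P_{m,-m}=\Id$ when $z^2=w^2$. It follows that
$\{\Gamma_m(z),\Gamma_m(w)\}=0$ for $m=\pm1$, and that
\[
\{\Gamma_m(z),\Gamma_{-m}(w)\}
=\Big(\sum_{k\in\Z}z^{-2k-2}w^{2k}\Big)P_{m,-m}(z,w)
=\sum_{k\in\Z}z^{-2k-2}w^{2k}.
\]
Hence $\psi(z)=\Gamma_{-1}(z)+z\Gamma_1(z)$ satisfies
\[
\{\psi(z),\psi(w)\}=(z+w)\sum_{k\in\Z}z^{-2k-2}w^{2k}=\sum_{k\in\Z}z^{-k-1}w^k,
\qquad \psi(z)1\in B_D[[z]].
\]
Write $\psi(z)=\sum_{n\ge0}(z^n\psi_n+z^{-n-1}\psi_n^*)$. These relations say that
$\psi_n$ and $\psi_n^*$ anticommute exactly as $\theta_n$ and
$\partial/\partial\theta_n$ do, and that $\psi_n^*1=0$. Therefore
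\[
\sigma(\theta_{n_1}\cdots\theta_{n_k})=\psi_{n_1}\cdots\psi_{n_k}1
\]
defines an even linear map $\sigma\colon F_D\to B_D$ with $\sigma(1)=1$ and
$\sigma\phi(z)=\psi(z)\sigma$. It is injective. Indeed, its kernel is stable under
the $\partial/\partial\theta_n$, and a suitable product of these takes any nonzero
vector to a nonzero multiple of $1$.

\emph{Step 2: surjectivity and the spaces of fields.} Call $u\in\F_F$ and
$\hat u\in\F_B$ \emph{partners} if $\sigma u(z)=\hat u(z)\sigma$. A field
operation performed on both sides takes partners to partners. For the products
$u_{(k)}v$ this holds because $\sigma$ commutes with expansions and residues, and
$i_{z,w}$ is injective. Put $\phi_\pm(z)=\frac12(\phi(z)\pm\phi(-z))$. The fields
$\Gamma_{\pm1}(z)$ are even functions of $z$, so we have the partners
\[
(\Id,\Id),\qquad(\phi,\psi),\qquad(\phi_+,\Gamma_{-1}),\qquad
(z^{-1}\phi_-,\Gamma_1).
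\]
Apply Proposition \ref{prop:gen} to $\mathrm{span}\{1,\phi\}\subset V_F$ and to
$\mathrm{span}\{1,e^\alpha,e^{-\alpha}\}\subset V_B$. It shows that every field on
either side has a partner.

In particular, for $b\in B_D$ there is $u\in\F_F$ with $Y(b,z)1=\sigma\,u(z)1$.
The constant term on the left is $b$, so $\sigma$ is onto. This proves
\eqref{eq:DA}, and shows that conjugation by $\sigma$ maps $\F_F$ onto $\F_B$.

By Lemma \ref{lem:free}, this conjugation is an even isomorphism
$V_F[z^{\pm1}]\to V_B[z^{\pm1}]$ of $\C[z^{\pm1}]$-modules, which fixes $1$.
Reducing modulo $z-1$ gives a bijection $\Phi\colon V_F\to V_B$. If $v$ is sent to
$\sum_lz^l\hat v_l$, then
\[
\Phi(v)=\sum_l\hat v_l,\qquad
\sigma Y(v,z)\sigma^{-1}=\sum_lz^lY(\hat v_l,z).
\]
The same holds for the inverse maps, so $(\Phi,\sigma)$ is an isomorphism.

\emph{Step 3: the Heisenberg field.} The product $\no{\phi(z)\phi(w)}$ is
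antisymmetric in $z$ and $w$, so
$\frac12\no{\phi(z)\phi(-z)}=\no{\phi_-(z)\phi_+(z)}$. By \eqref{eq:phi} and
\eqref{eq:GG},
\[
\sigma\no{\phi_-(z)\phi_+(w)}\sigma^{-1}
=z\Gamma_1(z)\Gamma_{-1}(w)-i_{z,w}\frac{z}{z^2-w^2}
=z\,\frac{P_{1,-1}(z,w)-\Id}{z^2-w^2}.
\]
In terms of \eqref{eq:Gamma}, $P_{1,-1}$ is $\Gamma_1(z)\Gamma_{-1}(w)$ with all
$h_n$, $n\ge0$, placed on the right. Its derivative with respect to $z^2$ at $w=z$
is $\sum_nh_nz^{-2n-2}$. Setting $w=z$ therefore gives \eqref{eq:Heis}. The last
assertion of the theorem is now the decomposition
$B_D=\bigoplus_{m\in\Z}e^{m\alpha}\C[x_1,x_2,\dots]$.
\end{proof}

\section{Summary}

On grouplike points the vertex operators of the bicharacter construction take the
form \eqref{eq:Y}, and the product of two of them takes the form \eqref{eq:X}.
Interchanging the variables in this product gives the symmetry axiom, and the
substitution $z=\eps^jw+t$ gives the OPEs. This proves the main bicharacter
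theorem. Dividing the same formula by the bicharacter shows that generators of the
Hopf algebra give generating fields. Combined with the Clifford relations for
$\Gamma_{-1}(z)+z\Gamma_1(z)$, this proves the correspondence of type D-A on both
the spaces of states and the spaces of fields.

\end{document}
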